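# Short proofs for hitting induced subgraphs on graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sau and Souza showed that all induced copies of a fixed graph $H$ on $h\ge3$ vertices can be hit optimally in time $2^{O(t^{h-2})}n$ on $n$-vertex graphs of treewidth $t$. They proved matching conditional lower bounds for $H=K_h-e$ and, in the colourful setting, for every connected non-complete $H$. We give short proofs of all three statements. The algorithm consists of one exchange lemma and brute force. The reductions need no variable gadgets and no case distinctions on $H$. The colourful reduction also proves more: it gives the exponent $h-2$ for every $H$ that is not a disjoint union of cliques.

## 1. Introduction

Fix a graph $H$ with $h$ vertices. All hidden constants may depend on $H$. A *copy* of $H$ in a graph $G$ is a vertex set that induces a graph isomorphic to $H$. The problem **$H$-IS-Deletion** asks for the minimum size of a vertex set that meets every copy.

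In **Colourful $H$-IS-Deletion**, the input also contains a colouring $\sigma:V(G)\to V(H)$. A set then counts as a copy only if $\sigma$ maps the subgraph it induces isomorphically onto $H$.

Throughout, $G$ has $n$ vertices and treewidth at most $t$, where $t\ge1$.

### Previous results

Cygan, Marx, Pilipczuk and Pilipczuk [3] studied both problems for subgraphs that need not be induced. Bonomo-Braberman et al. [2] solved the induced problem for the claw in time $2^{O(t^2)}n$.

The general results are due to Sau and Souza [9]. For $h\ge3$ they solved both problems in time $2^{O(t^{h-2})}n$. Under the Exponential Time Hypothesis (ETH), they excluded

- time $2^{o(t^{h-2})}n^{O(1)}$ when $H=K_h-e$, a clique minus an edge;
- time $2^{o(t^{h_0-2})}n^{O(1)}$ for the colourful problem when $H$ has a non-complete component with $h_0$ vertices.

I know of no later simplification of these proofs.

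### The theorem

Call a deletion problem **$r$-hard** if a polynomial-time algorithm turns any 3-CNF formula with $m$ clauses into

- an instance with $O(m)$ vertices,
- a tree decomposition of it of width $O(m^{1/r})$, and
- an integer $k$,

such that the formula is satisfiable exactly when the optimum is at most $k$.

**Theorem.** *Let $H$ have $h\ge3$ vertices.*

**(I)** *$H$-IS-Deletion and Colourful $H$-IS-Deletion can be solved in time $2^{O(t^{h-2})}n$.*

**(II)** *If $H=K_h-e$, then $H$-IS-Deletion is $(h-2)$-hard.*

**(III)** *If $H$ is not a disjoint union of cliques, then Colourful $H$-IS-Deletion is $(h-2)$-hard.*

A $2^{o(t^r)}n^{O(1)}$ algorithm for an $r$-hard problem solves 3-SAT in time $2^{o(m)}$. By the sparsification lemma [5], this contradicts ETH. So the theorem contains the three results of [9] stated above.

Refutations of ETH were announced in October 2026; see [6, 7] for discussion. We make no use of them. Parts (II) and (III) are unconditional statements about reductions. For example, they exclude time $2^{O(t^{h-2-\varepsilon})}n^{O(1)}$ for every $\varepsilon>0$, unless 3-SAT can be solved in time $2^{O(m^{1-\delta})}$ for some $\delta>0$. Compare the Satisfiability Hypothesis discussed in [7].

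### What is new

**Part (I).** The proof in [9] maintains two kinds of partial copies and specifies how they change at introduce, forget and join nodes. We need no such update rules. We keep a small sample of each type of partial solution, take unions of samples, and inspect these unions by brute force.

**Part (II).** The proof in [9] uses a general frame of variable and clause gadgets, and a separate reduction for $h=3$. We use one complete multipartite graph per clause, for every $h\ge3$.

**Part (III).** The proof in [9] uses the same frame, designs different gadgets for paths and non-paths, and pads the instance for the other components of $H$. We use one clause gadget and one rule for the edges. The result is also stronger. For instance, when $H$ is a three-vertex path together with $h-3$ isolated vertices, the exponent improves from $1$ to $h-2$.

Several ideas are borrowed.

- The observation that only $h-2$ bag vertices of a partial copy need recording is from [9], following [2].
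- Replacing a partial solution by an equivalent one is the Myhill–Nerode method [4]. Small witness subgraphs are used in [3].
- Encoding $m$ objects as $r$-tuples of $O(m^{1/r})$ vertices, which a tight budget protects from deletion, is from [3]. It is also used in [9].

Beyond basic properties of tree decompositions, the proof uses one outside result: a tree decomposition of width at most $5t+4$ can be computed in time $2^{O(t)}n$ [1].

Sections 2 and 3 prove the theorem. Section 4, which is not needed for it, derives the remaining results announced in the abstract of [9].

## 2. The algorithm: proof of (I)

Compute a tree decomposition of width $O(t)$ by [1]. Root it, and duplicate bags so that every node has at most two children. It has at most $2^{O(t)}n$ nodes. Let $B_x$ be the bag of node $x$, and let $V_x$ be the union of the bags in the subtree of $x$. By the definition of a tree decomposition:

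> (†) A vertex of $V_x\setminus B_x$ lies in no bag outside the subtree of $x$. In particular, it has no neighbour outside $V_x$.

A *piece* in $U\subseteq V(G)$ is an isomorphism $\phi$ from an induced subgraph $H[D]$ onto an induced subgraph of $G[U]$. In the colourful problem we also require $\sigma(\phi(i))=i$ for all $i\in D$. Nothing else differs between the two problems. Call $U$ *free* if it has no piece with $D=V(H)$. Our task is to find the largest size of a free set.

Let $U\subseteq V_x$. The *trace at $x$* of a piece in $U$ is the map $D\to B_x\cup\{*\}$ obtained by replacing each value outside $B_x$ by a star. The *$x$-type* of $U$ is the set of traces of all pieces in $U$. The type determines whether $U$ is free. Through the one-vertex pieces, it also determines $U\cap B_x$.

**Lemma 1.** *The free subsets of $V_x$ have $2^{O(t^{h-2})}$ different $x$-types. Each free subset contains a set of size $O(t^{h-2})$ of the same $x$-type.*

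*Proof.* Let $U\subseteq V_x$ be free. Its traces without a star are the pieces in $U\cap B_x$, and there are $2^{O(t)}$ possibilities for $U\cap B_x$. Since $U$ is free, a trace with a star has $|D|\le h-1$, so it sends at most $h-2$ vertices into $B_x$. There are only $O(t^{h-2})$ such maps. This proves the first claim. For the second, keep $U\cap B_x$ and the image of one piece for each trace with a star. ∎

**Lemma 2 (exchange).** *Let $y$ be a child of $x$, and let $U\subseteq V_x$. Replacing $U\cap V_y$ by a set $U'\subseteq V_y$ of the same $y$-type changes $U$ only inside $V_y\setminus B_y$, and preserves its $x$-type.*

*Proof.* The first claim holds because the $y$-type determines the intersection with $B_y$.

Given a piece $\phi$ in $U$, replace its restriction to $\phi^{-1}(V_y)$ by a piece in $U'$ with the same trace at $y$. Every value that changes moves from one vertex of $V_y\setminus B_y$ to another. By (†), these vertices have no neighbours outside $V_y$, so the new map is again a piece. They also lie outside $B_x$, so the trace at $x$ is unchanged. The same argument applies in the reverse direction. ∎

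**The algorithm.** We compute a table for each node $x$, from the leaves up. For each $x$-type of a free subset of $V_x$, the table holds a pair $(S,\mu)$. Here $S\subseteq V_x$ is a *sample* of that type with $O(t^{h-2})$ vertices, and $\mu$ is the largest size of a subset of $V_x$ of that type.

To fill the table of $x$, try every $W\subseteq B_x$ together with every choice of one entry $(S_y,\mu_y)$ for each child $y$. Put
$$S=W\cup\bigcup_y S_y,\qquad \mu=|S|+\sum_y\bigl(\mu_y-|S_y|\bigr).$$
Call $(S,\mu)$ a *candidate* if $S$ is free and $S\cap B_y=S_y\cap B_y$ for each child $y$. By (†), the last condition says exactly that $S\cap V_y=S_y$.

Compute the $x$-type of each $S$ by listing all its pieces. For each type, keep a candidate with the largest $\mu$, and shrink its set $S$ as in Lemma 1. Finally, output $n$ minus the largest $\mu$ in the table of the root.

**Correctness.** Assume that the tables of the children are correct. By (†), an exchange at one child affects neither $B_x$ nor the set $V_y$ of the other child. So we may apply Lemma 2 to the children in turn.

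Given a candidate $(S,\mu)$, exchange each $S_y$ for a set of the same $y$-type and of size $\mu_y$. The result has size $\mu$ and the same $x$-type as $S$.

Conversely, given a free set $U\subseteq V_x$, exchange each $U\cap V_y$ for the sample $S_y$ of its type. The result is the set $S$ of a candidate with $W=U\cap B_x$, and it has the same $x$-type as $U$. Moreover $\mu\ge|U|$, because $\mu_y\ge|U\cap V_y|$ for each child $y$. Hence the table of $x$ is correct.

**Running time.** At each node we try $2^{O(t^{h-2})}$ sets, each with $O(t^{h-2})$ vertices. Since $G$ is $t$-degenerate, we can store each edge at one of its ends with at most $t$ edges per vertex, and so test adjacency in time $O(t)$. Listing the pieces in one set therefore takes time $t^{O(1)}$. The total time is $2^{O(t^{h-2})}n$. ∎

## 3. The reductions

**The formula.** We first apply a standard transformation [10]. Replace the $q$ occurrences of each variable $z$ by new variables $z_1,\dots,z_q$. If $q\ge2$, add the clauses $\bar z_i\vee z_{i+1}$, with indices modulo $q$. The result is equisatisfiable and has $O(m)$ clauses. No clause repeats a variable, and

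> (F1) each literal occurs at most twice.

Each variable now occurs in at most one clause with three literals. By reversing the signs of suitable variables, we may also assume that

> (F2) each clause with three literals has both a positive and a negative literal.

A *consistent selection* chooses one literal from each clause so that no two chosen literals are opposite. It exists exactly when the formula is satisfiable.

**Hubs and addresses.** Put $r=h-2$. Both constructions contain $r$ *columns*, each consisting of $s$ vertices called *hubs*. An *address* is a set of $r$ hubs, one from each column. We will need $O(m)$ distinct addresses, so $s=O(m^{1/r})$ suffices.

The other vertices form one *gadget* of constant size per clause, with no edges between different gadgets. For each gadget, take a bag consisting of that gadget and all hubs. These bags form a path decomposition of width $O(m^{1/r})$.

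It remains to construct the graph and a budget $k$ so that a solution of size at most $k$ exists exactly when a consistent selection does.

### Proof of (II)

Here $H=K_{r+2}-e$.

**Construction.** Join every two hubs in different columns. The gadget of a clause $C$ is a complete multipartite graph with parts of size $4$. It has one part for each literal of $C$, and $r-1$ further parts.

A *conflict* is a pair of occurrences of opposite literals. Give each conflict its own address. Choose one vertex from each of its two literal parts, and join these two vertices to all hubs of the address. Call them the *terminals* of the conflict. By (F1) there are $O(m)$ conflicts, and we can choose all terminals distinct. Set
$$k=4\sum_C(|C|-1).$$

**From a solution to a selection.** Consider an $H$-free subset of a gadget. If it meets more than $r$ parts, it has at most one vertex in each, because two vertices of one part and one vertex from each of $r$ others induce $H$. In that case its size is at most $r+2<4r$. So an $H$-free subset has at most $4r$ vertices, with equality only if it consists of $r$ whole parts.

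The gadget of $C$ has $4r+4(|C|-1)$ vertices. A solution of size at most $k$ therefore deletes no hub and leaves $r$ whole parts of every gadget. At least one of these parts belongs to a literal; select such a literal. If two selected literals were opposite, the terminals and the address of their conflict would form a surviving copy of $H$. So the selection is consistent.

**From a selection to a solution.** In each gadget, delete the parts of the unselected literals. This deletes $k$ vertices. The surviving terminals are pairwise non-adjacent. By consistency, they have distinct addresses.

The hubs induce an $r$-partite graph, and so does the remainder of each gadget. Hence every surviving $(r+1)$-clique contains both a hub and a gadget vertex. The only gadget vertices adjacent to hubs are terminals, so the clique consists of one terminal and its address. Two different such cliques thus share fewer than $r$ vertices. But $H$ contains two $(r+1)$-cliques that share $r$ vertices. So no copy of $H$ survives. ∎

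### Proof of (III)

Since $H$ is not a disjoint union of cliques, it has distinct vertices $a,b,c$ with $ac,cb\in E(H)$ and $ab\notin E(H)$.

Call a vertex set *rainbow* if it has exactly one vertex of each colour in $V(H)$. Call a pair $u,v$ of differently coloured vertices *good* if
$$uv\in E(G)\iff\sigma(u)\sigma(v)\in E(H).$$
The copies of $H$ are exactly the rainbow sets in which all pairs are good. By including or omitting the edge $uv$, we can make a pair good or not, as we please.

**Vertices.** Use one column of hubs for each of the $r$ colours other than $a$ and $b$. Give each *variable* its own address.

For each clause $C$, assign distinct colours from $\{a,b,c\}$ to its literals. One positive literal, if there is any, gets $b$. One negative literal, if there is any, gets $a$. By (F2) at most one literal remains, and it gets $c$.

The gadget of $C$ is the union of the following rainbow sets, called *blocks*.

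- There is one *central block*.
- Each literal of $C$ has a *literal block*. It contains the vertex of the central block with the colour assigned to the literal, called its *joint*, and $h-1$ new vertices.

The *terminal* of a literal block is its vertex of colour $a$ if the literal is positive, and its vertex of colour $b$ if the literal is negative. By the choice of colours, the terminal is not the joint, and the literal blocks are pairwise disjoint. Let $k$ be the total number of literal blocks.

**Edges.** Vertices of the same colour, and vertices in different gadgets, are non-adjacent. Make every other pair good exactly when

1. both vertices lie in one block, or
2. both are hubs, or
3. one is a terminal and the other belongs to the address of its variable.

**From a solution to a selection.** Every block is a copy of $H$. So a solution of size at most $k$ consists of exactly one vertex from each literal block. It meets each central block, necessarily in a joint. Select the literal of such a joint; its terminal survives.

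Suppose that both $z$ and $\bar z$ are selected. Their terminals have colours $a$ and $b$ and lie in different gadgets, so they form a good pair. Together with the address of $z$, they form a surviving copy, a contradiction.

**From a selection to a solution.** In each gadget, delete the joint of the selected literal and the terminals of the other literals. This deletes $k$ vertices, and every block loses a vertex of colour $a$, $b$ or $c$. Suppose that a copy $K$ survives.

If $K$ contains a hub, then it consists of hubs and terminals, since only these form good pairs with a hub. Being rainbow, $K$ consists of an address, a terminal of colour $a$ and a terminal of colour $b$. By rule 3, both terminals belong to the variable with this address. Their literals are then opposite and both selected, a contradiction.

If $K$ contains no hub, consider its vertices of colours $a,c,b$. They form a path, so they lie in one gadget. By rule 1, every two of them lie in a common block. A vertex outside the central block belongs to only one block, so all three lie in a common block. But that block has lost its vertex of colour $a$, $b$ or $c$, a contradiction. ∎

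This completes the proof of the theorem.

## 4. Complements

### Bicliques

The following result is also from [9]. Its case $r=2$ answered a question of Pilipczuk [8] about hitting four-cycles.

**Proposition 3.** *For $r\ge2$, $K_{r,r}$-IS-Deletion is $r$-hard. So is the problem of hitting all $K_{r,r}$ subgraphs, induced or not.*

*Proof.* Use $r$ columns of hubs with no edges among them. For each clause, take a complete multipartite *skeleton* with one part of size $2$ per literal. Extend each skeleton edge to a copy of $K_{r,r}$ by adding $2r-2$ *private* vertices.

For each conflict, choose an address and two terminals as in (II), and add $r-2$ new vertices. Join the terminals and the new vertices to the address, forming another copy of $K_{r,r}$. Set $k=2\sum_C(|C|-1)$. Treating each of the new vertices of a conflict as a gadget of its own gives the required decomposition.

Suppose that at most $k$ vertices meet all the copies just described. We may replace each chosen private vertex by an end of its skeleton edge. The resulting set covers all skeleton edges. By the budget, it leaves exactly one whole part of each skeleton and contains nothing outside the skeletons. Since it meets the copy of every conflict, the surviving parts give a consistent selection.

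Conversely, given a consistent selection, delete the parts of the unselected literals. The $2r-2$ private vertices of an edge are now attached to the rest of the graph through at most one vertex. As $K_{r,r}$ is 2-connected and has $2r$ vertices, a surviving $K_{r,r}$ subgraph uses no private vertex. Without the private vertices, the surviving graph is bipartite with the hubs on one side, and any $r$ hubs have at most $r-1$ common neighbours. So no such subgraph exists. ∎

### Cliques and small patterns

If $H$ is a clique, both problems can be solved in time $2^{O(t)}n$, as observed in [3]. Run the algorithm of Section 2, letting the type of $U$ record only $U\cap B_x$ and whether $U$ is free. There are $2^{O(t)}$ types, and $U\cap B_x$ is a sample for a free set $U$. Lemma 2 still holds because, by (†), every clique lies inside $V_y$ or avoids $V_y\setminus B_y$.

For $h\ge3$, Colourful $K_h$-IS-Deletion is $1$-hard. Use the construction of (III) with any three colours $a,b,c$, and also join the terminals of opposite literals, so that they form good pairs. The new edges have end colours $a$ and $b$. Thus a path coloured $a,c,b$ that avoids the hubs still lies in one gadget, and the same proof applies. A single bag gives width $O(m)$.

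For $h=1$ the colourful problem is trivial. For $h=2$ it is Vertex Cover in the bipartite graph of good pairs, which is solvable in polynomial time. Together with (I) and (III), these facts give the full colourful classification of [9] for connected $H$.

### Independent sets

Let $H$ be edgeless with $h\ge2$, and consider the uncoloured problem. The following is a condensed form of the argument in [9].

Given a free set $U$, choose $v\in U$ whose highest bag is as deep as possible. That bag contains every neighbour of $v$ in $U$. Remove the vertices of the bag from $U$, and repeat until $U$ is empty. The chosen vertices are independent, so there are at most $h-1$ rounds. Thus every free set is covered by $h-1$ bags. Testing all subsets of all unions of $h-1$ bags solves the problem in time $2^{O(t)}n^{h-1}$.

The further lower bounds for special patterns in the body of [9], such as a clique with two isolated vertices added, are not treated here.
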